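\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{remk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\0}{\varnothing}
\newcommand{\one}{\mathbf{1}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}

\title{Small stabilizers beyond finite type and continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

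\begin{abstract}
Let $\G$ be a countably infinite group and let $\pi$ be a continuous equivariant map from the free part of a Bernoulli shift to a subshift of finite type. Bernshteyn proved that the target then contains a subshift whose points have stabilizers as small as $\pi$ permits and which receives a Borel equivariant map from every free Borel action of $\G$. We extend this theorem to arbitrary Polish targets and to maps of Baire class~$1$. The extension is optimal: for $\G=\Z^d$ with $d\geq 2$, the theorem fails for a map of Baire class~$2$ into a subshift of finite type, although all values of this map have trivial stabilizer. One part of the conclusion, the existence of a nonempty free subshift, does hold for all Borel maps whose values have trivial stabilizer. The counterexample also shows that Borel and Baire measurable solvability of locally checkable problems on $\Z^d$ are different.
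\end{abstract}

\maketitle

\section{Introduction}

Fix a countably infinite group $\G$, with identity $\one$, and an integer $k\geq 2$. A \textbf{$\G$-space} is a Polish space with a continuous action of $\G$, and a \textbf{flow} is a nonempty compact $\G$-space. For a finite set $\Lambda$, the shift $(\gamma\cdot x)(\delta)=x(\delta\gamma)$ makes $\Lambda^\G$ a flow. Its closed invariant subsets are the \textbf{subshifts}. A \textbf{pattern} is a function $p$ from a finite subset of $\G$ to $\Lambda$, and $[p]$ is the set of its extensions in $\Lambda^\G$. A subshift is \textbf{of finite type} (an \textbf{SFT}) if it is defined by forbidding the translates of finitely many patterns. The points of $k^\G$ with trivial stabilizer form a dense $G_\delta$ set, denoted $\Free(k^\G)$.

Call a $\G$-space \textbf{universal} if every free Borel action of $\G$ on a Polish space admits a Borel equivariant map into it. Seward and Tucker-Drob \cite{STD} proved that $2^\G$ contains a free universal subshift. Bernshteyn found such subshifts inside prescribed SFTs. For an equivariant map $\pi$, let $\Stab(\pi)$ be the group of elements fixing all values of $\pi$.

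\begin{theo}[{Bernshteyn \cite[Theorem 1.5]{Ber21}}]\label{theo:old}
If $\Sh$ is an SFT and $\pi\colon\Free(k^\G)\to\Sh$ is continuous and equivariant, then $\Sh$ contains a universal subshift in which every point has stabilizer $\Stab(\pi)$.
\end{theo}

The proof in \cite{Ber21} uses both finite type and continuity to replace $\Free(k^\G)$ by a compact space. Continuity is a real restriction. As noted in \cite{Ber21}, it excludes the proper $3$-colorings of $\Z^d$, $d\geq2$, which can be constructed in a Borel way \cite{CU} but not continuously \cite{GJKS2}. Over nonabelian free groups, Weilacher \cite{Wei} has shown that each finite level of the Baire hierarchy allows maps into SFTs that the lower levels cannot reach. Our goal is to determine how far the two hypotheses can be relaxed.

Recall that a map is of \textbf{Baire class $n$} if preimages of open sets are $\mathbf{\Sigma}^0_{n+1}$. For discontinuous maps, $\Stab(\pi)$ is not the right benchmark. For example, let $\G=\Z$, and let $\pi$ be the identity on a Sturmian subshift and the zero sequence elsewhere. This map is of Baire class $1$ and $\Stab(\pi)$ is trivial, but a Sturmian subshift carries no mixing measure and so is not universal. We therefore consider the normal subgroup
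\[
\Stab^*(\pi)\,=\,\set{\gamma\in\G \,:\, \gamma\cdot\pi(x)=\pi(x)\text{ for comeager many }x\in\Free(k^\G)}.
\]
It coincides with $\Stab(\pi)$ when $\pi$ is continuous. Here is our main result.

\begin{theo}[Baire class $1$ maps to arbitrary targets]\label{theo:main}
Let $Y$ be a $\G$-space and let $\pi\colon\Free(k^\G)\to Y$ be an equivariant map of Baire class $1$. Then there is a free universal subshift $\cZ\subseteq k^\G$ such that
\[
\Stab(\pi)\,\leq\,\Stab(y)\,\leq\,\Stab^*(\pi)\qquad\text{for all }y\in\overline{\pi(\cZ)}.
\]
\end{theo}

The space $\overline{\pi(\cZ)}$ is universal because $\pi$ is Borel. If $\pi$ is continuous, then $\pi(\cZ)$ is compact and all its points have stabilizer $\Stab(\pi)$. Hence Theorem~\ref{theo:old} holds for every subshift, and the required subshift can even be found inside the image of $\pi$. We single out the free case.

\begin{corl}\label{corl:free}
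Let $Y$ be a flow, for instance any nonempty subshift. Suppose that there is an equivariant map $\pi\colon\Free(k^\G)\to Y$ of Baire class $1$ such that $\pi(x)$ has trivial stabilizer for comeager many $x$. Then $Y$ has a free universal subflow.
\end{corl}

Since the conclusion is about Borel maps, one would most like to assume only that $\pi$ is Borel, at least when $Y$ is an SFT and \emph{every} value of $\pi$ has trivial stabilizer. This statement is false, and it fails at the very next level of the hierarchy. Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$.

\begin{theo}[Failure in Baire class $2$]\label{theo:counter}
For every $d\geq2$, there are an SFT $\Sh$ over $\Z^d$ and an equivariant map $\pi\colon\Free(2^{\Z^d})\to\Sh$ of Baire class $2$ such that:
\begin{itemize}
\item every value of $\pi$ has trivial stabilizer, but
\item every universal subshift of $\Sh$ contains a point fixed by $2e_2$.
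\end{itemize}
\end{theo}

No such example exists over $\Z$ (Remark~\ref{remk:Z}). We do not know exactly which groups admit one. What fails in Theorem~\ref{theo:counter} is universality alone, as the next result shows.

\begin{theo}[Arbitrary Borel maps]\label{theo:Borel}
Let $Y$ be a flow and let $\pi\colon\Free(k^\G)\to Y$ be a Borel equivariant map all of whose values have the same stabilizer $H$. Then $Y$ has a minimal subflow all of whose points have stabilizer $H$.
\end{theo}

The counterexample has a consequence for locally checkable labeling problems, that is, for the existence of equivariant maps to SFTs. Berlow, Bernshteyn, Lyons, and Weilacher \cite{BBLW} found such a problem on $\Z^d$ that is solvable measurably but not Baire measurably. They left open whether the Borel and Baire measurable classes agree. We obtain the opposite separation, which shows that they do not.

\begin{corl}\label{corl:LCL}
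For every $d\geq2$, there is an SFT over $\Z^d$ that receives a Baire measurable equivariant map from every free Borel action on a Polish space, but supports no factor of an i.i.d.\ process. In particular, in the notation of \cite{BBLW}, $\mathtt{BOREL}(\Z^d)\neq\mathtt{BAIRE}(\Z^d)$.
\end{corl}

We now outline the proofs. Theorems~\ref{theo:main} and \ref{theo:Borel} come from one lemma about patterns, in which the map $\pi$ does not appear. Let $a_0$, $a_1$ be patterns over $\Lambda$ with the same nonempty domain $A$, and let a further pattern $b_h$ be given for each $h\in A^{-1}A$. We call $\sigma\in\G$ a \textbf{$\gamma$-witness} for $z\in\Lambda^\G$ if at least one of the following holds:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $\sigma\cdot z\in[a_0]$ and $\sigma\gamma\cdot z\in[a_1]$;
\item\label{W2} the element $h=\sigma\gamma\sigma^{-1}$ is in $A^{-1}A$, and $\sigma\cdot z\in[b_h]$.
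\end{enumerate}

\begin{lemma}\label{lemma:witness}
For any such patterns, there are finite sets $S_\gamma\subset\G$, $\gamma\in\G$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{wa} The subshift $\cZ=\set{z\in\Lambda^\G : \delta\cdot z\text{ has a $\gamma$-witness in $S_\gamma$ for all }\gamma,\delta\in\G}$ is universal.
\item\label{wb} For each $\gamma\in\G$, every free zero-dimensional $\G$-space admits a continuous equivariant map to $\Lambda^\G$ all of whose values have a $\gamma$-witness.
\end{enumerate}
\end{lemma}

The lemma is proved in \S\ref{sec:witness}. The induction over group elements, and the comparison of polynomially many constraints with exponentially many choices, come from \cite{STD,Ber23,Ber21}. The new feature is that in \ref{W1} prescribed patterns occur at \emph{both} $\sigma\cdot z$ and $\sigma\gamma\cdot z$. As a result, we never need to know $\pi$ outside finitely many cylinders. Theorem~\ref{theo:Borel} is proved in \S\ref{sec:Borel}, and Theorem~\ref{theo:counter} and Corollary~\ref{corl:LCL} in \S\ref{sec:counter}. The main theorem can be deduced at once.

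\begin{proof}[Proof of Theorem~\ref{theo:main}]
Put $H=\Stab^*(\pi)$. The continuity points of $\pi$ form an invariant comeager set \cite[Theorem 24.14]{Kec}. So for each $h\notin H$ there is a continuity point $x_h$ with $h\cdot\pi(x_h)\neq\pi(x_h)$. Below, $\pi[p]$ stands for $\pi([p]\cap\Free(k^\G))$.

If $H\neq\G$, then $\pi$ takes different values at two continuity points. Restricting these points to a large finite set $A$, we get distinct patterns $a_0$, $a_1$ and disjoint closed sets $K^0,K^1\subseteq Y$ with $\pi[a_i]\subseteq K^i$. If $H=\G$, take any two distinct patterns with a common domain $A$. For $h\in A^{-1}A\setminus\set{\one}$, choose $b_h$ so that $h$ fixes no point of $[b_h]$. When $h\notin H$, take $b_h$ to be a restriction of $x_h$ so large that, in addition, $\pi[b_h]$ lies in a closed set $K_h$ containing no fixed point of $h$. The pattern $b_\one$ is arbitrary.

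Let $\cZ$ be the universal subshift from Lemma~\ref{lemma:witness}. A point with a $\gamma$-witness, where $\gamma\neq\one$, is not fixed by $\gamma$. Hence $\cZ$ is free. Now let $\gamma\notin H$. No conjugate of $\gamma$ is in $H$, so $\pi(\cZ)$ is covered by finitely many closed sets of the forms
\[
\set{y : \sigma\cdot y\in K^0,\ \sigma\gamma\cdot y\in K^1}\qquad\text{and}\qquad\set{y:\sigma\cdot y\in K_{\sigma\gamma\sigma^{-1}}},\qquad\sigma\in S_\gamma.
\]
None of these contains a fixed point of $\gamma$, so neither does $\overline{\pi(\cZ)}$. Finally, $\Stab(\pi)$ fixes $\overline{\pi(\cZ)}$ pointwise because the action on $Y$ is continuous.
\end{proof}

\section{Preliminaries}

Let $X$ be a free zero-dimensional $\G$-space. Every free Borel action on a Polish space becomes one after a refinement of the topology that preserves the Borel sets \cite[\S13]{Kec}.

\subsection{Separated sets and colorings}

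Let $F\subset\G$ be finite and symmetric. Two distinct points $x,y\in X$ are \textbf{$F$-neighbors} if $y\in F\cdot x$. A set is \textbf{$F$-separated} if it contains no two $F$-neighbors. Thus an $F^2$-separated set has at most one point in each set $F\cdot x$. A coloring is \textbf{proper} if $F$-neighbors get different colors. We use the following continuous versions of results of Kechris, Solecki, and Todorcevic \cite{KST}.

\begin{lemma}[{\cite[Lemmas 2.2 and 2.3]{Ber21}}]\label{lemma:KST}
Every clopen set $U\subseteq X$ has a clopen maximal $F$-separated subset. If each point of $U$ has fewer than $\ell$ $F$-neighbors in $U$, then every continuous proper $\ell$-coloring of a clopen subset of $U$ extends to a continuous proper $\ell$-coloring of $U$.
\end{lemma}

\subsection{Coding maps}

A function $f\colon X\to\Lambda$ defines the equivariant map $\pi_f\colon X\to\Lambda^\G$ given by $\pi_f(x)(\gamma)=f(\gamma\cdot x)$. To \textbf{write} a pattern $p$ at $x$ means to set $f(\alpha\cdot x)=p(\alpha)$ for all $\alpha\in\dom(p)$, which ensures that $\pi_f(x)\in[p]$.

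\section{A probabilistic tool: constraints on two variables}

We need the case of Bernshteyn's continuous Lov\'asz Local Lemma \cite[Theorem 1.6]{Ber23} in which each constraint involves at most two variables. We include the short proof.

Let $Z\subseteq X$ be clopen and let $\Xi$ be a nonempty finite set. Consider a family of constraints on a function $\xi\colon Z\to\Xi$, each involving the values of $\xi$ at one or two points. Call the family \textbf{local} if two conditions hold. First, for some finite symmetric $F$, the two points of a constraint are always $F$-neighbors. Second, the list of constraints involving $z$, written in the coordinates $\gamma\mapsto\gamma\cdot z$, is a locally constant function of $z$.

\begin{lemma}\label{lemma:LLL}
Suppose that, in a local family, each point is involved in at most $\Delta$ constraints, and independent uniformly random values violate each constraint with probability at most $p$. If $p\Delta^2<1$, then some continuous $\xi\colon Z\to\Xi$ satisfies all the constraints.
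\end{lemma}

\begin{proof}
Partition $Z$ into finitely many clopen $F$-separated sets and define $\xi$ on them in turn. Consider a point $z$ of the current set and a constraint involving $z$. By Markov's inequality, fewer than $|\Xi|/\Delta$ choices of $\xi(z)$ multiply the conditional probability of violating this constraint by more than $\Delta$. So some choice does this for none of the constraints involving $z$. Take the least such choice, in a fixed order on $\Xi$; it is locally constant in $z$. At the end, each conditional probability is $0$ or $1$ and is at most $p\Delta^2<1$.
\end{proof}

\section{Proof of Lemma~\ref{lemma:witness}}\label{sec:witness}

\subsection{Informal overview}

We first fill $X$ densely with copies of $a_1$. Then we choose a sparse set of points, each of which may overwrite this background with one pattern at a small offset of its choice. Since the background is dense, such a point can always aim a copy of $a_0$ so that a copy of $a_1$ sits at the corresponding position near any given target. If those two copies would overlap, it writes some $b_h$ instead. A random choice thus works with probability bounded away from zero, and Lemma~\ref{lemma:LLL} does the rest.

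Let $X$ be a free zero-dimensional $\G$-space. All finite subsets of $\G$ chosen in this section are independent of $X$.

\subsection{The background and the instructions}

Let $E=A^{-1}A$ and $\mathcal P=\set{a_0}\cup\set{b_h:h\in E}$. Let $D$ be a finite set containing $\one$ and the domains of all patterns in $\mathcal P$. Fix a clopen maximal $E$-separated set $M\subseteq X$. The sets $A\cdot m$, $m\in M$, are pairwise disjoint, and every set $E\cdot x$ meets $M$. Let $G\supseteq D$ be a finite symmetric set containing $|D|+1$ pairwise disjoint right translates of $E$. Then
\begin{equation}\label{eq:many}
|(G\cdot x)\cap M|>|D|\qquad\text{for all }x\in X.
\end{equation}

Let $U_0$ be a clopen maximal $G^8$-separated set. An \textbf{instruction} is an element of $\Omega=G\times\mathcal P$. Some points $v\in U_0$ will receive an instruction $(\delta_v,p_v)$. For these, the sets
\[
W_v\,=\,\dom(p_v)\delta_v\cdot v\,\subseteq\,G^2\cdot v
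\]
are pairwise disjoint. The instructions define a function $f\colon X\to\Lambda$ as follows. Write $a_1$ at every point of $M$, and use a fixed symbol off $A\cdot M$. Then write $p_v$ at $\delta_v\cdot v$ for each $v$ with an instruction, replacing the earlier values on $W_v$.

Let $v\in U_0$ have the instruction $(\delta,p)$, let $t=g\cdot v$ with $g\in\G$, and put $h=\delta g\delta^{-1}$. The pair $(v,t)$ \textbf{succeeds} if either
\begin{itemize}
\item $h\in E$ and $p=b_h$, or
\item $p=a_0$, $\delta\cdot t\in M$, and $A\delta\cdot t$ is disjoint from all the sets $W_u$.
\end{itemize}
If $W_u$ meets $AG\cdot t$, then $u\in G^4\cdot t$. So success depends only on the instructions on the set
\[
J(v,t)\,=\,\set{v}\cup\big(U_0\cap(G^4\cdot t)\big),
\]
which has at most two elements.

\begin{claim}\label{claim:aim}
Whatever instruction is given to the other point of $J(v,t)$, if there is one, some instruction at $v$ makes $(v,t)$ succeed.
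\end{claim}

\begin{proof}
Let $u$ be the other point; if there is none, read $W_u$ as $\0$. At most $|D|$ of the sets $A\cdot m$, $m\in M$, meet $W_u$. By \eqref{eq:many}, there is $\delta\in G$ with $\delta\cdot t\in M$ and $(A\delta\cdot t)\cap W_u=\0$. Let $h=\delta g\delta^{-1}$. If $h\in E$, use $(\delta,b_h)$. Otherwise use $(\delta,a_0)$. Then $W_v=A\delta\cdot v$ is disjoint from $A\delta\cdot t=Ah\delta\cdot v$, since $h\notin A^{-1}A$.
\end{proof}

\subsection{The inductive step}

Enumerate $\G$ as $\gamma_0,\gamma_1,\dots$. At the start of stage $n$ we have a clopen set $U_n\subseteq U_0$, a finite set $T_n$ such that every set $T_n\cdot x$ meets $U_n$, and a continuous assignment of instructions to $U_0\setminus U_n$. Initially $T_0=G^8$. Write $\gamma=\gamma_n$.

Let $R\ni\one$ be a finite symmetric set containing two disjoint right translates of $T_n$. Every set $R\cdot x$ then contains at least two points of $U_n$. Let $L\ni\one$ be a finite set whose size is sufficiently large in terms of $|G|$, $|\Omega|$, and $|R|$, and put
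\[
N=G\cup RL\cup(RL)^{-1},\qquad S_\gamma=N^{14},\qquad T_{n+1}=N^{10}T_n.
\]
Let $U_{n+1}$ be a clopen maximal $N^{10}$-separated subset of $U_n$, and let $V=U_n\setminus U_{n+1}$. Every set $T_{n+1}\cdot x$ meets $U_{n+1}$. Every set $R\cdot x$ contains at most one point of $U_{n+1}$ and hence meets $V$.

We now give instructions to the points of $V$. Let $Z\subseteq X$ be a clopen maximal $N^{12}$-separated set. To each $z\in Z$ we attach a variable $\xi(z)\in\Omega^N$. A point $\tau\cdot z\in V$ with $\tau\in N$ gets the instruction $\xi(z)(\tau)$. The points of $V\setminus(N\cdot Z)$ get a fixed instruction. For $z\in Z$ and $\beta\in N^{12}$, put $y=\beta\gamma\beta^{-1}\cdot z$ and impose the constraint
\begin{equation}\label{eq:constraint}
\exists\tau\in N:\quad \tau\cdot z\in V,\quad (G^4\tau\cdot y)\cap U_{n+1}=\0,\quad\text{and}\quad(\tau\cdot z,\,\tau\cdot y)\text{ succeeds}.
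\end{equation}
The middle condition guarantees that later stages cannot affect this success.

Besides $z$, the constraint involves only points of $Z\cap(N^6\cdot y)$, and there is at most one of these. The family of constraints is local. For each $\beta$, a given point of $Z$ is involved in at most $1+|N|^6$ constraints, so we may take $\Delta=2|N|^{18}$.

\begin{claim}\label{claim:prob}
Uniformly random values violate \eqref{eq:constraint} with probability at most $(1-1/|\Omega|)^{\epsilon|L|}$, where $\epsilon>0$ depends only on $|G|$ and $|R|$.
\end{claim}

\begin{proof}
For each $\lambda\in L$, the set $R\lambda\cdot z$ meets $V$. Hence at least $|L|/|R|$ elements $\tau\in N$ satisfy $\tau\cdot z\in V$. The set $N^5\cdot y$ contains at most one point of $U_{n+1}$, so at most $|G|^4$ of these elements fail the middle condition in \eqref{eq:constraint}. Discard them.

A point of $X$ belongs to $J(\tau\cdot z,\tau\cdot y)$ for at most $1+|G|^4$ values of $\tau$. We can therefore greedily select at least
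\[
\frac{|L|/|R|-|G|^4}{2(1+|G|^4)}\,\geq\,\epsilon|L|
\]
of the remaining elements so that these sets are pairwise disjoint. The corresponding pairs succeed independently, each with probability at least $1/|\Omega|$ by Claim~\ref{claim:aim}.
\end{proof}

Since $|N|\leq|G|+2|R||L|$, the number $\Delta$ is bounded by a polynomial in $|L|$. For large $|L|$, Lemma~\ref{lemma:LLL} thus gives a continuous $\xi$ satisfying all the constraints. This completes stage $n$.

\subsection{Finishing the proof}

Let $f$ be defined by the instructions from all stages. It is Borel. Take $x\in X$ and $\gamma=\gamma_n$, and use the notation of stage $n$. Choose $\beta\in N^{12}$ with $z=\beta\cdot x\in Z$, so that $y=\beta\gamma\cdot x$. Let $\tau$ satisfy \eqref{eq:constraint}, and let $v=\tau\cdot z$, $t=\tau\cdot y$, and $\sigma=\delta_v\tau\beta\in S_\gamma$. Then
\[
\sigma\cdot x=\delta_v\cdot v\qquad\text{and}\qquad\sigma\gamma\cdot x=\delta_v\cdot t,
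\]
and the element $h$ in the definition of success is $\sigma\gamma\sigma^{-1}$. Since $(v,t)$ succeeds, $\sigma$ is a $\gamma$-witness for $\pi_f(x)$. Hence $\pi_f(X)\subseteq\cZ$, which proves \ref{wa}. For \ref{wb}, stop after the stage that treats $\gamma$. The resulting function $f$ is continuous. \qed

\section{Proof of Theorem~\ref{theo:Borel}}\label{sec:Borel}

Following an idea of Gao, Jackson, Krohne, and Seward \cite{GJKS1}, we apply Baire category on a specially constructed minimal flow. See \cite{BF} for other uses of this method. The flow we need is the following.

\begin{lemma}\label{lemma:flow}
There is a free minimal flow $\cM$ with this property: if $U,V\subseteq\cM$ are nonempty open sets and $\gamma$ has an infinite conjugacy class, then
\begin{equation}\label{eq:rec}
\text{for every $x$ there is $\sigma\in\G$ such that $\sigma\cdot x\in U$ and $\sigma\gamma\cdot x\in V$.}
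\end{equation}
\end{lemma}

\begin{proof}
Let $F_0\subseteq F_1\subseteq\cdots$ be finite symmetric sets with union $\G\setminus\set{\one}$. Let $\Col_n$ be the subshift of all colorings $\G\to|F_n|+1$ that are proper with respect to $F_n$. Then $X=\prod_n\Col_n$ is a free zero-dimensional flow. Call a triple $(U,V,\gamma)$ of two open sets and a group element \emph{admissible} if either $\gamma$ has an infinite conjugacy class, or $\gamma=\one$ and $U=V$.

We claim that for every admissible triple with $U,V\subseteq X$ nonempty, there is a continuous equivariant map $\theta\colon X\to X$ such that \eqref{eq:rec} holds for all points of $\theta(X)$. Choose $u\in U$ and $v\in V$, with $u=v$ if $\gamma=\one$. Choose $m$ and a nonempty finite set $A_0$ such that any point whose first $m+1$ coordinates agree with those of $u$ (resp.\ $v$) on $A_0$ lies in $U$ (resp.\ $V$). Let $A=A_0\cup F_mA_0$, and let $a_0$, $a_1$ be the restrictions of these coordinates of $u$, $v$ to $A$. They are patterns over $\Lambda=\prod_{n\leq m}(|F_n|+1)$.

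If $\gamma=\one$, let $b_\one=a_0$. Otherwise, for each conjugate $h\in A^{-1}A$ of $\gamma$, pick $q$ with $qhq^{-1}\notin A^{-1}A$, as in \cite[\S4.1]{Ber21}. The sets $Aq$ and $Aqh$ are disjoint, so there is a pattern $b_h$ such that $z\in[b_h]$ implies $q\cdot z\in[a_0]$ and $qh\cdot z\in[a_1]$. The other patterns $b_h$ are arbitrary. With these choices, a point that has a $\gamma$-witness has one satisfying \ref{W1}.

Let $\pi_f$ be given by Lemma~\ref{lemma:witness}\ref{wb}, where $f=(f_0,\dots,f_m)$. Restrict $f_n$ to the clopen set of points whose value differs from the values of all their $F_n$-neighbors, and extend this restriction to a continuous proper coloring $f_n'$ of $X$ by Lemma~\ref{lemma:KST}. If $\pi_f(x)\in[a_i]$, then $f'_n=f_n$ on $A_0\cdot x$. So we may define $\theta(x)$ by replacing the $n$-th coordinate of $x$ with $\pi_{f'_n}(x)$ for each $n\leq m$. This proves the claim.

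Now form an inverse sequence $X_0\leftarrow X_1\leftarrow\cdots$ of copies of $X$. There are countably many admissible triples of clopen subsets of the spaces $X_i$. Schedule each triple in $X_i$ for its own step $j\geq i$. At that step, if the preimages of both sets in $X_j$ are nonempty, apply the claim to them to get the map $X_{j+1}\to X_j$. In all other cases use the identity. The inverse limit $\cM$ is a free flow. The preimages of clopen subsets of the $X_i$ form a base for its topology, so \eqref{eq:rec} holds in $\cM$ for all admissible triples of nonempty open sets. The case $\gamma=\one$ gives minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Borel}]
Compose $\pi$ with a Borel equivariant map $\cM\to\Free(k^\G)$, which exists by \cite{STD}. We get a Borel equivariant map $\phi\colon\cM\to Y$ whose values have stabilizer $H$. By equivariance, $H$ is normal. The restriction of $\phi$ to some invariant dense $G_\delta$ set $\cM_0$ is continuous \cite[Theorem 8.38]{Kec}. Let $Y_0=\overline{\phi(\cM_0)}$. Then $H$ fixes $Y_0$ pointwise.

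If an open set $O$ meets $Y_0$, there are a closed set $K\subseteq O$ and a nonempty open set $U\subseteq\cM$ with $\phi(U\cap\cM_0)\subseteq K$. Finitely many translates of $U$ cover $\cM$, so finitely many translates of $K$ cover $Y_0$. Hence $Y_0$ is minimal.

Let $\gamma\notin H$. If $\gamma$ has finitely many conjugates, the points of $Y_0$ fixed by one of them form a closed invariant set. This set misses $\phi(\cM_0)$, so it is empty. Suppose instead that $\gamma$ has infinitely many conjugates. Since $\phi$ is not constant on $\cM_0$, there are nonempty open sets $U,V\subseteq \cM$ and disjoint closed sets $K^0,K^1\subseteq Y$ with $\phi(U\cap\cM_0)\subseteq K^0$ and $\phi(V\cap\cM_0)\subseteq K^1$. By \eqref{eq:rec} and compactness, finitely many of the closed sets $\set{y:\sigma\cdot y\in K^0,\ \sigma\gamma\cdot y\in K^1}$ cover $Y_0$. None of them contains a fixed point of $\gamma$.
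\end{proof}

\section{Proofs of Theorem~\ref{theo:counter} and Corollary~\ref{corl:LCL}}\label{sec:counter}

\subsection{Informal overview}

The SFT $\Sh$ is built from two pieces. The first, $\cR$, describes nested boxes. It is a variant of the rectangular toast of \cite{BBLW} in which a wide box must carry a large periodic patch. Every factor of an i.i.d.\ process on $\cR$ has arbitrarily wide boxes, and hence a point with nontrivial stabilizer in its support. We try to map each orbit to $\cR$ by drawing larger and larger boxes and erasing whatever is in their way. This works unless some point is close to the walls at infinitely many scales. In that case the orbit is exhausted by thin, widely spaced boxes. We use them to map the orbit to a second SFT, $\cT$, which supports no factor of an i.i.d.\ process at all.

In this section actions are written additively, distances are measured in the sup norm, and elements of $\Z^d$ are called \textbf{sites}. We allow labels on edges, since they can be stored at sites. Labels of oriented edges are antisymmetric, and $du(x,y)=u(y)-u(x)$. We use the \textbf{mass transport principle}: if a translation-invariant random configuration sends nonnegative mass between sites by a measurable equivariant rule, then the expected mass leaving a site equals the expected mass entering it.

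\subsection{An SFT with no mixing measure}

Give $\Z^2$ the edges in the directions $e_1$, $e_2$, and $e_1+e_2$, so that all faces are triangles. Let $x_1$ denote the first coordinate function. A point of $\cT$ consists of labels $c\in\set{0,1}$ on sites and integer labels $\omega\in[-1,1]$ and $\varphi\in[-10,10]$ on oriented edges, subject to four local rules.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The sum of $\omega$ around each triangle is $0$. Thus $\omega=dh$ for a \textbf{height} $h\colon\Z^2\to\Z$, unique up to an additive constant.
\item\label{T2} If $h$ is constant on a triangle, then the sum of $\varphi$ around it is $0$.
\item\label{T3} If $h$ is not constant on a triangle, exactly one of its edges has $\omega=0$. On this edge, $\varphi=0$ if the third vertex is lower, and $\varphi=dx_1$ if the third vertex is higher.
\item\label{T4} For all $x$, we have $c(x+e_2)-c(x)\equiv1+\omega(x,x+e_2)\pmod 2$.
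\end{enumerate}

\begin{lemma}\label{lemma:T}
No invariant probability measure on $\cT$ is ergodic under translation by $2e_2$.
\end{lemma}

\begin{proof}
Suppose there is such a measure, and consider a random point of $\cT$. We will almost surely attach an integer to every column, by a measurable rule that commutes with translations and with adding a constant to $h$. Call this a \emph{reference level}. If $j(x)$ is the reference level of the column of $x$, then the parity of $c(0)+h(0)-j(0)$ is a measurable function of the configuration. By \ref{T4}, it changes under translation by $e_2$. This contradicts ergodicity under $2e_2$.

In each triangle where $h$ is not constant, join the midpoints of the two edges with $\omega\neq0$. These segments form disjoint simple curves, the \emph{contours}, each closed or bi-infinite. They cut the plane into \emph{regions}, and $h$ is constant on the sites of each region. Every contour separates the plane, so the regions and contours are the vertices and edges of a tree. A site is \emph{along} a contour if it is an endpoint of an edge that the contour crosses. A boundary contour of a region at level $j$ is \emph{descending} or \emph{ascending} for that region according as the level on its other side is $j-1$ or $j+1$.

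Fix $j$. Label an edge by $dx_1$ if it has an endpoint above level $j$, by $0$ if it has an endpoint below level $j$, and by $\varphi$ otherwise. By \ref{T2} and \ref{T3}, these labels sum to zero around every triangle, so they equal $du_j$ for some $u_j\colon\Z^2\to\Z$. Consecutive edges crossed by a contour share an endpoint. Therefore, for a region at level $j$,
\begin{equation}\label{eq:along}
\text{$u_j$ is constant along each descending contour, and $x_1-u_j$ along each ascending one.}
\end{equation}

Let $C'$ be a closed contour surrounded by another closed contour, and let $C$ be the innermost such contour. Call $C'$ a \emph{step} if one of $C$, $C'$ is ascending and the other descending for the region between them.

\begin{claim}\label{claim:steps}
Almost surely, each site is surrounded by only finitely many steps.
\end{claim}

\begin{proof}
Let $C$ be a closed contour, let $R$ be the set of sites in the region just inside it, and let $j$ be their level. Suppose that $C$ is descending. Define $u=u_j$ on $R$. Outside $C$, let $u$ be the constant value of $u_j$ along $C$. Inside each other boundary contour $C'$ of the region, let $u$ be the function that agrees with $u_j$ along $C'$ and is either constant or $x_1$ plus a constant, as in \eqref{eq:along}. The sum of $u(x+e_1)-u(x)$ over all sites is zero. The summand is $1$ if $x$ is inside an ascending $C'$, at least $-10$ if $x\in R$, and $0$ otherwise. So the ascending contours $C'$ enclose at most $10|R|$ sites in total. If $C$ is ascending, the same argument with $x_1-u_j$ shows that the descending ones enclose at most $11|R|$ sites.

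For each step $C'$ surrounding $x$, let $x$ send unit mass, spread uniformly over the sites of the region just outside $C'$. Every site receives mass at most $11$. The claim follows by mass transport.
\end{proof}

\begin{claim}\label{claim:BK}
Almost surely, no region has three infinite boundary contours.
\end{claim}

\begin{proof}
This is the counting argument of Burton and Keane \cite{BK}. A \emph{tripod} is a tree drawn inside a region with its three leaves on three different infinite contours. If the claim fails, some fixed square contains a tripod with positive probability. The expected maximum number $t$ of disjoint tripods in $[-N,N]^2$ is then at least a positive constant times $N^2$. The number $s$ of infinite contours meeting $[-N,N]^2$ is $O(N)$, since each must cross its boundary. The incidence graph of the tripods and the contours is simple, planar, and bipartite. Hence $3t\leq2(t+s)$, so $t=O(N)$, a contradiction.
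\end{proof}

Call an infinite contour $C'$ \emph{special} if the region on its lower side has an infinite descending contour $C$. By Claim~\ref{claim:BK}, $C$ is unique. Let $j$ be the level of this region, and normalize $u_j$ to vanish along $C$. Then $x_1-u_j$ has a constant value $a$ along $C'$. We attach the column $\set{x_1=a}$ to $C'$. This assignment commutes with translations.

\smallskip\noindent\textbf{Case 1:} \emph{Special contours occur with positive probability.}
Suppose that the sites along a special contour have a top or bottom row. This row and the attached column determine a single site, and we let all the sites along the contour send unit mass to it. A site is along at most $6$ contours, so it sends mass at most $6$, whereas the chosen site receives infinite mass. Thus this almost surely does not happen, and every special contour has a site along it in every row.

Now let each site along a special contour send unit mass to the site of the attached column in its own row. By mass transport, each column is almost surely attached to only finitely many special contours. The event that the column of the origin is attached to at least one has positive probability and is invariant under $e_2$, so it has probability $1$. For each column, take the least level $j$ among the special contours attached to it. This is a reference level.

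\smallskip\noindent\textbf{Case 2:} \emph{Almost surely there are no special contours.}
We find one reference level for all columns. Suppose that there are unbounded regions. The path in the tree between two of them crosses only infinite contours. If their levels differed by at least $2$, this path would contain three consecutive regions with monotone levels, giving a special contour. So the unbounded regions have at most two levels, and we take the smaller.

If all regions are bounded, every site is surrounded by an infinite sequence of closed contours, and the sequences for any two sites eventually coincide. By Claim~\ref{claim:steps}, the levels of the regions between consecutive contours eventually alternate between two values. Again we take the smaller.
\end{proof}

\subsection{Orbits exhausted by thin boxes}

Write $B(s,t)=[-s,s]\times[-t,t]$. Let $\ell_0=1$, and let $r_n,\rho_n,\ell_n$, for $n\geq1$, be integers such that
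\begin{equation}\label{eq:growth}
r_n\geq100\,\ell_{n-1}\qquad\text{and}\qquad\ell_n\geq\rho_n\geq100^n\,\ell_{n-1}r_n.
\end{equation}

\begin{lemma}\label{lemma:thin}
Let $X$ be a free zero-dimensional $\Z^2$-space. For each $n\geq1$, let $A_n\subseteq X$ be a clopen set such that the boxes $a+B(2\rho_n,4\ell_n)$, $a\in A_n$, are pairwise disjoint. Let $X^*$ be the set of all $x$ such that every finite subset of the orbit of $x$ lies in a box $a+B(r_n,\ell_n)$ with $n\geq 1$ and $a\in A_n$. Then there is a continuous equivariant map $X^*\to\cT$.
\end{lemma}

\begin{proof}
Fix an orbit in $X^*$ and identify it with $\Z^2\subset\mathbb R^2$. The labels we define will not depend on the choice of origin.

\smallskip\noindent\textbf{Stage 1:} \emph{Nested pieces.} We use the standard construction of a toast; compare \cite{CM,CU}. For $a\in A_n$, start with the sites of $a+B(r_n,\ell_n)$. For $m=n-1,\dots,1$ in turn, add every box $b+B(2\rho_m,4\ell_m)$, $b\in A_m$, that meets the current set. The result is the \emph{piece} $P$ with \emph{center} $a$ and \emph{rank} $n$. Let $P^+$ be $P$ together with its neighbors.

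The steps with index below $m$ enlarge the set by a total distance of at most $\sum_{i<m}8\ell_i\leq r_m/10$. Hence every site within distance $2$ of $P$ lies in $a+B(2r_n,2\ell_n)$. Also, if the box of $b\in A_m$ is not added, it is disjoint from the set obtained after step $m$. Therefore
\begin{equation}\label{eq:margin}
\text{for $m<n$ and $b\in A_m$, the box $b+B(\rho_m+1,3\ell_m+1)$ lies in $P$ or misses $P$.}
\end{equation}
It follows that if $Q\neq P$ is a piece of rank at most $n$, then $Q^+\subseteq P$ or $Q^+\cap P^+=\0$.

Every finite set lies in a piece. So each site $x$ lies in a smallest piece $P(x)$, and each piece has a \emph{parent}, the smallest piece properly containing it. If $x$ and $y$ are adjacent, then $P(x)$ and $P(y)$ are equal or one is the parent of the other.

\smallskip\noindent\textbf{Stage 2:} \emph{Flattening the first coordinate.} Let $\chi_m$ be the odd piecewise linear function that equals $s$ for $0\leq s\leq 3r_m$, decreases linearly to $0$ at $\rho_m$, and vanishes beyond. Let $\vartheta_m$ be the even piecewise linear function that equals $1$ on $[0,2\ell_m]$, decreases linearly to $0$ at $3\ell_m$, and vanishes beyond. Define $\kappa_m\colon\mathbb R^2\to\mathbb R^2$ by
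\[
\kappa_m\big(b+(s,t)\big)\,=\,b+\big(s-\vartheta_m(t)\chi_m(s),\,t\big)\qquad\text{for }b\in A_m\text{ and }(s,t)\in B(\rho_m,3\ell_m),
\]
and as the identity elsewhere. This map preserves horizontal lines and moves points by at most $3r_m$. Its first coordinate has horizontal Lipschitz constant at most $1+4\cdot100^{-m}$ and vertical Lipschitz constant at most $3r_m/\ell_m$. Hence, for $0\leq m<n$, the first coordinate of $\kappa_{n-1}\circ\dots\circ\kappa_{m+1}$ has horizontal Lipschitz constant at most $2$ and, by \eqref{eq:growth}, vertical Lipschitz constant at most
\begin{equation}\label{eq:vertical}
2\sum_{i>m}\frac{3r_i}{\ell_i}\,\leq\,\frac{1}{10\,\ell_m}.
\end{equation}

Let $\psi_n$ be the first coordinate of $\kappa_{n-1}\circ\dots\circ\kappa_1$. It changes by less than $3$ along each edge. Let $Q$ be a piece of rank $m<n$ with center $b$. The map $\kappa_{m-1}\circ\dots\circ\kappa_1$ sends $Q^+$ into $b+B(3r_m,2\ell_m)$, and $\kappa_m$ collapses this box to a vertical segment of length $4\ell_m$. By \eqref{eq:vertical}, $\psi_n$ varies by less than $1$ on $Q^+$.

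For a piece $P$ of rank $n$, define $v_P\colon P\to\Z$ as follows. If $x\in Q^+$ for a child $Q$ of $P$ with center $b$, let $v_P(x)=x_1-\lfloor\psi_n(b)\rfloor$. Otherwise let $v_P(x)=x_1-\lfloor\psi_n(x)\rfloor$. The sets $Q^+$ are disjoint, so $v_P$ is well defined, and it differs from $x_1-\psi_n$ by less than $2$. It has the following properties:
\begin{enumerate}[label=(\roman*)]
\item $|dv_P|\leq10$ on all edges of $P$;
\item\label{v2} $dv_P=dx_1$ on $Q^+$, for each child $Q$ of $P$;
\item\label{v3} $v_P=0$ at each site of $P$ that has a neighbor outside $P$.
\end{enumerate}
For \ref{v3}, note that by \eqref{eq:margin} such a site lies in no box $b+B(\rho_m,3\ell_m)$ with $b\in A_m$ and $m<n$. So it is fixed by $\kappa_1,\dots,\kappa_{n-1}$ and belongs to no $Q^+$.

\smallskip\noindent\textbf{Stage 3:} \emph{The labels.} Let $c(x)$ be the parity of the vertical displacement from the center of $P(x)$ to $x$. Call a piece \emph{active} if the vertical displacement between its center and the center of its parent is odd. Put $\omega=1$ on each edge entering an active piece, $\omega=-1$ on the reversed edges, and $\omega=0$ otherwise. Put $\varphi=dv_P$ on an edge $(x,y)$ if $P(x)=P(y)=P$ is active, and $\varphi=dx_1$ on all other edges.

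Rules \ref{T1} and \ref{T4} hold by construction. If $P(\cdot)$ is constant on a triangle, then $\omega=0$ there and \ref{T2} holds. Otherwise $P(\cdot)$ takes two values on the triangle, a piece $Q$ and its parent, and the triangle lies in $Q^+$. By \ref{v2}, an edge of the triangle with both ends outside $Q$ has $\varphi=dx_1$. If $Q$ is inactive, all three edges have $\omega=0$ and $\varphi=dx_1$, so \ref{T2} holds. If $Q$ is active, an edge with both ends in $Q$ has $\varphi=0$ by \ref{v3}, so \ref{T3} holds.

Finally, the labels at $x$ are determined by the pieces inside any sufficiently large piece containing $x$. These depend on finitely many of the sets $A_n$ on a finite part of the orbit. Thus the labeling is continuous on $X^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corl:LCL}]
Take the SFT over $\Z^d$ in which every plane parallel to $e_1,e_2$ carries a point of $\cT$. By Lemma~\ref{lemma:T}, it supports no factor of an i.i.d.\ process. In particular, it is not universal.

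Given a free Borel action on a Polish space $X$, restrict it to $\Z^2$. We cover a comeager set by sparse sets, as in \cite{MU}. Fix parameters satisfying \eqref{eq:growth}. For each $n$, use Lemma~\ref{lemma:KST} in a finer topology to partition $X$ into finitely many Borel sets $A_{n,i}$, each satisfying the hypothesis on $A_n$ in Lemma~\ref{lemma:thin}. For every $x$, comeager many index sequences $(i_n)$ have $x\in A_{n,i_n}$ for infinitely many $n$. By the Kuratowski--Ulam theorem, a single sequence has this property for comeager many $x$, in the original topology. With $A_n=A_{n,i_n}$, all these points lie in $X^*$. Lemma~\ref{lemma:thin} gives a Borel labeling of the comeager $\Z^2$-invariant set $X^*$. Label each remaining $\Z^2$-orbit by an arbitrary point of $\cT$. The result is Baire measurable.
\end{proof}

\subsection{An SFT of nested boxes}

Fix $d\geq2$, and now give $\Z^d$ its usual grid edges. A point of $\cR$ consists of labels $c\in\set{0,1}$ on sites, a set of \textbf{marked} sites, and labels $\omega\in\set{-1,0,1}$ on oriented edges. We require that $\omega$ sum to zero around each unit square, so that $\omega=dh$ for a height $h$, and impose the following local rules.
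\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} On each unit square, either $h$ is constant, or it takes two values and the larger one occurs at exactly one vertex or at exactly two adjacent vertices.
\item\label{R2} Of any two consecutive edges on a line, at least one has $\omega=0$.
\item\label{R3} The ends of an edge with $\omega=0$ have different labels $c$.
\item\label{R4} If $h(x)>h(x+e_2)$, then $x$ is marked. If $x$ is marked, then $h(x-e_2)=h(x)$.
\item\label{R5} If $x-e_1$, $x$, and $x+e_1$ are marked, then so is $x-e_2+v$ for all $v\in\set{0}^2\times\set{-1,0,1}^{d-2}$.
\end{enumerate}

\begin{lemma}\label{lemma:R}
Let $\nu$ be an invariant probability measure on $\cR$ that is ergodic under every nonzero translation. Then the support of $\nu$ contains a point fixed by $2e_2$.
\end{lemma}

\begin{proof}
Suppose first that the support contains arbitrarily long runs of marked sites in the direction $e_1$. By \ref{R5}, it contains arbitrarily large marked cubes, and hence a point with all sites marked. By \ref{R4} and \ref{R3}, this point is fixed by $2e_2$.

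Otherwise the marked runs have length at most some $t$, and we derive a contradiction. Work in the plane $\Z^2\times\set{0}^{d-2}$. By \ref{R1}, a set $\set{h\geq j}$ never contains exactly three vertices of a unit square. So overlapping maximal runs of this set in adjacent rows have the same ends, and each of its components is a product of intervals.

By \ref{R2}, an edge has $\omega\neq0$ with probability at most $1/2$. By ergodicity under $e_1$ and $e_2$, almost surely no such component has an infinite straight side. Each component is therefore a finite rectangle or the whole plane. The top row of a finite component is marked, so its width is at most $t$. By \ref{R1}, the ring of sites around a finite component of $\set{h\geq j}$ has height $j-1$. Hence the component of $\set{h\geq j-1}$ containing it is strictly wider. It follows that $h\geq h(0)-t$ on the whole plane.

The set where $h$ attains its minimum on the plane is the complement of a family of finite rectangles, and it contains the ring around each of them. It is thus connected. By \ref{R3}, the restriction of $c$ to this set extends to a unique checkerboard coloring of the plane. The color of the origin is a measurable function of the configuration that changes under $e_2$. This contradicts ergodicity under $2e_2$.
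\end{proof}

\subsection{The proof of Theorem~\ref{theo:counter}}

Put $e_1'=e_2$, and $e_i'=e_1$ for $2\leq i\leq d$. Let $\cT_i$ be the SFT over $\Z^d$ in which every plane parallel to $e_i,e_i'$ carries a point of $\cT$, with $e_i$ as the first axis. Using disjoint alphabets, form the SFT
\[
\Sh\,=\,\cR\,\sqcup\,\bigsqcup_{i=1}^d\big(\cT_i\times2^{\Z^d}\big).
\]
A universal subshift of $\Sh$ supports the image $\nu$ of the uniform Bernoulli measure under a Borel equivariant map. This measure is mixing, so it is concentrated on one of the $d+1$ parts of $\Sh$. By Lemma~\ref{lemma:T}, that part is $\cR$. By Lemma~\ref{lemma:R}, the subshift contains a point fixed by $2e_2$.

It remains to construct $\pi$ on $X=\Free(2^{\Z^d})$. Let $L_0=1$ and
\[
s_n=1000L_{n-1},\qquad w_n=10^{4n}L_{n-1}s_n,\qquad L_n=10^{4n}L_{n-1}w_n.
\]

\smallskip\noindent\textbf{Stage 1:} \emph{Cubes.} Let $M_n\subseteq X$ be a clopen maximal set whose points are at distance greater than $L_n/2$ from each other. The number of points of $M_n$ within distance $40L_n$ of a given one is bounded in terms of $d$. By Lemma~\ref{lemma:KST}, we can partition $M_n$ into clopen sets $M_n^1,\dots,M_n^K$, with $K$ independent of $n$, so that the points of each $M_n^p$ are at distance greater than $40L_n$ from each other.

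Let $X^p$ be the set of all $x$ such that every finite subset of the orbit of $x$ lies in a cube $a+[-L_n,L_n]^d$ with $n\geq1$ and $a\in M^p_n$. This is an invariant $G_\delta$ set. For each $x$, there is $p$ such that $x$ is within $L_n/2$ of $M_n^p$ for infinitely many $n$. Hence the sets $X^p$ cover $X$. We treat each orbit using the least $p$ for which it lies in $X^p$, and we fix $p$ from now on.

\smallskip\noindent\textbf{Stage 2:} \emph{Orbits exhausted by walls.} For $a\in M^p_n$, the \emph{walls of type $1$} are the sets
\[
a+qw_ne_1+\set{z:|z_1|\leq s_n,\ \|z\|\leq2L_n},\qquad q\in\Z,\ |q|w_n\leq L_n,
\]
and the \emph{walls of type $i$}, for $2\leq i\leq d$, are the sets
\[
a\pm L_ne_i+\set{z:|z_i|\leq2w_n,\ \|z\|\leq2L_n}.
\]
Let $X_i^p$ be the set of all $x$ such that every finite subset of the orbit of $x$ lies in a wall of type $i$. This is again an invariant $G_\delta$ set.

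Consider the sections of the walls of type $i$ by the planes parallel to $e_i,e_i'$. Their centers satisfy the hypotheses of Lemma~\ref{lemma:thin}, including \eqref{eq:growth}, with
\[
(r_n,\rho_n,\ell_n)=(s_n,\,w_n/5,\,2L_n)\ \text{ if }i=1,\qquad(r_n,\rho_n,\ell_n)=(2w_n,\,L_n/5,\,2L_n)\ \text{ if }i\geq2.
\]
We obtain a continuous equivariant map $\tau_i\colon X_i^p\to\cT_i$. If $x$ lies in some $X_i^p$, take the least such $i$ and let $\pi(x)=(\tau_i(x),x)$. This point has trivial stabilizer.

\smallskip\noindent\textbf{Stage 3:} \emph{The remaining orbits.} Consider an orbit in $X^p\setminus\bigcup_iX_i^p$. For $a\in M^p_n$ and each integer $q$ with $-L_n\leq qw_n<L_n$, define a \emph{slab} of rank $n$ by
\[
Q\,=\,a+\set{z:qw_n+2\leq z_1\leq(q+1)w_n-2,\ \|z\|\leq L_n}.
\]
Its \emph{wedge} consists of the points $a+z$ such that, for some integer $t\geq0$,
\[
z_2=L_n-t,\qquad qw_n+2+t\leq z_1\leq(q+1)w_n-2-t,\qquad|z_i|\leq L_n+t\ \text{ for }i\geq3.
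\]
Let $\partial_n$ be the union, over all slabs $Q$ of rank $n$, of the wedge of $Q$ and the set of points of $Q$ that have a neighbor outside $Q$. A slab of rank $m$ belonging to $a\in M^p_m$ \emph{survives} if $a+[-3L_m,3L_m]^d$ misses $\partial_n$ for all $n>m$.

\begin{claim}\label{claim:survive}
Every finite subset of the orbit lies in a surviving slab.
\end{claim}

\begin{proof}
Fix $x$ in the orbit. Some ball around $x$ lies in no wall. On the other hand, the ball of radius $s_n/2$ around any point of $\partial_n$ lies in a wall. Hence $x$ is at distance greater than $s_n/3$ from $\partial_n$ for all large $n$.

For arbitrarily large $m$, the point $x$ lies in a cube $a+[-L_m,L_m]^d$ with $a\in M_m^p$. The points of this cube outside its slabs are within distance $2$ of $\partial_m$. So for large such $m$, the ball of radius $s_m/3$ around $x$ lies in one of the slabs. That slab survives, since $4L_m<s_n/3$ for all $n>m$.
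\end{proof}

Define $\omega=\sum_Q d1_Q$, where $1_Q$ is the indicator of $Q$ and the sum is over the surviving slabs. Mark the points in the wedges of the surviving slabs. Let $c(x)$ be the parity of the sum of the coordinates of $x-a$, where $a$ is the center to which the smallest surviving slab containing $x$ belongs.

Let us check that this is a point of $\cR$. Distinct slabs of the same rank are at distance at least $4$, and so are their wedges. A surviving slab of rank $m$ and its wedge are at distance more than $L_m$ from $\partial_n$ for all $n>m$. Consequently, any two surviving slabs are nested or disjoint, and the boundary of at most one of them cuts any unit square or any pair of consecutive edges. This shows that $\omega$ takes values in $\set{-1,0,1}$ and gives \ref{R1}, \ref{R2}, and \ref{R3}.

The top face of a slab lies in its wedge. If $x$ is in the wedge of a surviving slab, then by the same distance bounds no surviving slab contains exactly one of $x$ and $x-e_2$. This gives \ref{R4}. Three consecutive marked sites lie in the same wedge, so \ref{R5} follows from the shape of the wedges. We let $\pi$ be the coding map of this labeling on these orbits.

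Suppose that $z\in\Z^d$ fixes $\pi(x)$. Then translation by $z$ changes $h$ by a constant, so it permutes the components of the sets $\set{h\geq j}$, $j\in\Z$. Any two such components are nested or disjoint, and every surviving slab is one of them. By Claim~\ref{claim:survive}, some surviving slab $Q$ contains $x$ and $x+z$. Then $Q$ and $Q+z$ intersect and have the same size, so they are equal. As $Q$ is finite, $z=0$.

\smallskip\noindent\textbf{Stage 4:} \emph{The Baire class.} We have partitioned $X$ into finitely many invariant sets, each a Boolean combination of $G_\delta$ sets. On the parts treated in Stage 2, $\pi$ is continuous. For Stage 3, note that the presence of a surviving slab of a given rank in a given position relative to $x$ is a closed condition on $x$. So on these parts each label is determined by finitely many $F_\sigma$ conditions. The preimage under $\pi$ of every clopen set is therefore $\mathbf{\Delta}^0_3$, and $\pi$ is of Baire class $2$. \qed

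\begin{remk}\label{remk:Z}
The restriction $d\geq2$ is necessary. Let $\Sh$ be an SFT over $\Z$, presented as the set of bi-infinite walks in a finite digraph. Suppose that $\Sh$ receives a Borel equivariant map from $\Free(2^\Z)$ whose values have trivial stabilizer. The image of the Bernoulli measure is mixing and gives positive measure to two different edges $e$, $e'$. Hence there is $N$ such that, for each $n>N$, some closed walk of length $n$ starts with $e$ and uses $e'$.

The gaps of a clopen maximal $[-N,N]$-separated subset of $\Free(2^\Z)$ have lengths between $N+1$ and $2N+1$. Filling each gap with a fixed walk of the right length gives a continuous equivariant map $\pi'\colon\Free(2^\Z)\to\Sh$ that is not constant. The group $\Stab(\pi')$ is finite by \cite[Proposition 1.3]{Ber21}, and hence trivial. By Theorem~\ref{theo:old}, $\Sh$ contains a free universal subshift.
\end{remk}

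\end{document}
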